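# A Smoluchowski–Kramers approximation for the stochastic compressible Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the small-mass limit of the barotropic Euler equations on the torus, with friction and a density-dependent random force. Under a parabolicity condition on the noise, finite-energy weak solutions converge strongly to the unique solution of a generalized Dean–Kawasaki equation in Itô form. The dimension is arbitrary, vacuum is allowed, and the limit need not be smooth.

## 1 Introduction

This paper deals with a compressible fluid subject to friction and to a random force,

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\mu\,d(\rho u)+\big[\mu\operatorname{div}(\rho u\otimes u)+\nabla\rho^\gamma+\rho u\big]dt=\rho g(\rho)\,dB. \tag{1.1}
$$

Here $x\in\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $\mu>0$, $\gamma\ge1$, and $B=\sum_k\xi_k(x)\beta_k(t)$ is a spatially correlated Wiener process. Our aim is to determine the limit $\mu\to0$, which is the high-friction limit on the diffusive time scale.

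Without noise, this is the relaxation of the damped Euler equations to the porous medium equation. It was justified by compensated compactness for $d=1$ [19], and by relative energy in several dimensions when the limit is smooth and positive [18]. Carrillo, Choi and Tse [4] treated sufficiently regular flows through the second time derivative of the Wasserstein distance. With noise, martingale entropy solutions are known for $d=1$ [1, 8]. In [8] the force vanishes with the momentum, and the long-time behaviour is that of the deterministic porous medium equation.

Systems of type (1.1) with $\rho g(\rho)=\sqrt\rho$ are the equations of underdamped fluctuating hydrodynamics. Nakamura and Yoshimori [21] derived such a system from Langevin dynamics and argued formally that its massless limit is the Dean–Kawasaki equation. The overdamped equations now have a solution theory for correlated noise: see [9, 13] for Stratonovich noise, and [11] for Itô noise with a regularized square root. A rigorous passage from the inertial model to the overdamped one is listed as open in [7, Section 1.2] and [6, Section 1.2], even for the semilinear model of those papers, which has no convective term. We know of no such result for (1.1) with a noise that survives in the limit.

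We prove that the solutions of (1.1) converge to the solution of the Itô equation

$$
d\rho=\Delta\rho^\gamma\,dt+\tfrac12\nabla^2:\big(\rho g(\rho)^2Q\big)\,dt-\operatorname{div}\big(\rho g(\rho)\,dB\big),\qquad Q=\sum_k\xi_k\otimes\xi_k. \tag{1.2}
$$

The velocity has size $\mu^{-1/2}$, so the Reynolds stress $\mu\rho u\otimes u$ does not disappear. It produces the second term of (1.2), which in general differs from the Stratonovich correction. Two cases are of particular interest.

- For $g\equiv1$, an additive acceleration of any strength leads to a porous medium equation with transport noise. See [14] for a passage from additive to transport noise in incompressible fluids.
- For $g(\rho)=\max(\rho,\delta)^{-1/2}$ and constant $Q$, equation (1.2) coincides on $\{\rho>\delta\}$ with the Dean–Kawasaki equation $d\rho=\Delta\rho^\gamma dt-\operatorname{div}(\sqrt\rho\,dB)$, in Itô form and with no correction term.

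The difficulty is that weak solutions of (1.1) have no spatial regularity, and their energy blows up as $\mu\to0$. We overcome it with an idea of Guelmame and Vovelle [16]. For the variational wave equation, they bound the kinetic energy from above by the energy inequality. Itô's formula shows that a non-negative defect measure could only push the kinetic energy above this bound, so the defect vanishes.

For (1.1) there are two defects, one in the Reynolds stress and one in the pressure. The argument of [16], carried out against an Ornstein–Uhlenbeck velocity, bounds the first by the oscillations of $g(\rho)$ (Proposition 4.3). A second-order inequality for the Wasserstein distance bounds the second by the first (Proposition 4.4). The parabolicity condition closes this loop with a factor $\theta<1$, and both defects vanish. The Wasserstein inequality is a stochastic version, for weak solutions, of the computation in [4]. It uses McCann's displacement convexity [20] and, as in Serre's work [23], the pairing of a positive stress with the gradient of an optimal map.

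Section 2 contains the statements. Section 3 develops the Wasserstein estimates, Section 4 gives the bounds that are uniform in $\mu$, and Section 5 carries out the limit. Appendix A constructs solutions. Appendix B treats the semilinear model, for which a short direct argument suffices.

## 2 The equations and main results

### 2.1 The stochastic Euler system

Fix a stochastic basis $(\Omega,\mathcal F,\mathbb P,(\mathcal F_t))$ satisfying the usual conditions, with independent Brownian motions $\beta_k$. Fix also $T>0$, $T_1=T+1$ and an integer $n>d/2+5$. Integrals with no domain are over $\mathbb T^d$. We write $\mathcal P$ for the compact space of probability measures on $\mathbb T^d$, with the quadratic Wasserstein distance $W$. On $\mathcal P$, this distance is uniformly equivalent to that of $H^{-n}$.

The vector fields $\xi_k$ satisfy

$$
\sum_k\|\xi_k\|_{W^{1,\infty}}^2<\infty,\qquad q:=\operatorname{tr}Q. \tag{2.1}
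$$

The function $g$ is bounded and continuous on $[0,\infty)$, locally Lipschitz on $(0,\infty)$, and

$$
L:=\operatorname*{ess\,sup}_{r>0}r^{3-\gamma}g'(r)^2<\infty,\qquad
\theta:=\frac{L\,\|q\|_\infty}{2(\gamma-1+1/d)}<1. \tag{2.2}
$$

These assumptions are in force throughout Sections 2–5 and Appendix A. For $g\equiv1$, condition (2.2) is void. For $g(r)=\max(r,\delta)^{-1/2}$ it reads $\|q\|_\infty<8(\gamma-1+1/d)\delta^\gamma$.

Stochastic parabolicity of (1.2) means positivity of the matrix
$$\gamma\rho^{\gamma-1}I-\tfrac12\rho^2g'(\rho)^2Q.$$
For $d=1$, (2.2) is exactly the uniform version of this requirement. For the untruncated square root, parabolicity fails near vacuum.

Let $U(r)=(r^{\gamma-1}-1)/(\gamma-1)$, with $U(r)=\log r$ if $\gamma=1$. Set $P(r)=rU(r)$ and

$$
\mathcal U(\rho)=\int P(\rho),\qquad \mathcal E=\frac\mu2\int\rho|u|^2+\mathcal U(\rho). \tag{2.3}
$$

For a probability density we have $\mathcal U(\rho)\ge0$ and $\int\rho^\gamma=1+(\gamma-1)\mathcal U(\rho)$.

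### 2.2 Global solutions

**Definition 2.1 ($\varepsilon$-solution).** Let $\varepsilon\ge0$, and let deterministic initial data of finite energy be given. An $\varepsilon$-solution of (1.1) is an adapted process $(\rho,m)$, continuous from $[0,T_1]$ to $\mathcal P\times H^{-n}$, with the following properties. For almost every $(\omega,t)$, $\rho$ is a density and $m=\rho u$, and $\mathbb E\int_0^{T_1}\mathcal E\,dt<\infty$. Moreover, there are a progressively measurable positive semidefinite matrix-valued measure $\mathfrak R$, and progressively measurable fields $\Xi_k$ with $|\Xi_k|\le\|g\|_\infty\|\xi_k\|_\infty$, such that:

1. With $\Pi=\mu\rho u\otimes u+\rho^\gamma I+\mathfrak R$, we have in $H^{-n}$
$$
\partial_t\rho+\operatorname{div}m=0,\qquad \mu\,dm+(\operatorname{div}\Pi+m)\,dt=\sum_k\rho\,\Xi_k\,d\beta_k. \tag{2.4}
$$
2. The errors satisfy
$$
\mathbb E\int_0^{T_1}\!\!\int\Big(\operatorname{tr}\mathfrak R+\rho\sum_k|\Xi_k-g(\rho)\xi_k|^2\Big)\le\varepsilon. \tag{2.5}
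$$
3. For almost every $t$,
$$
\mu\,\mathbb E\,\mathcal E(t)+\mu\,\mathbb E\int_0^t\!\!\int\rho|u|^2\le\mu\,\mathcal E(0)+\frac12\,\mathbb E\int_0^t\!\!\int\rho g(\rho)^2q+\varepsilon. \tag{2.6}
$$

A $0$-solution is simply a weak solution of (1.1) that satisfies the energy inequality in the mean. We allow $\varepsilon>0$ in order to have existence in every dimension.

**Theorem 2.2 (Global existence).** *For all $\mu,\varepsilon>0$ and all data of finite energy, there is an $\varepsilon$-solution on the given stochastic basis.*

### 2.3 The small-mass limit

For a smooth vector field $v$, set

$$
J_v[\rho](t)=\int_0^t\!\!\int\Big(\rho^\gamma I+\tfrac12\rho g(\rho)^2Q\Big):\nabla v\,ds+\sum_k\int_0^t\!\!\int\rho g(\rho)\,\xi_k\cdot v\,d\beta_k. \tag{2.7}
$$

**Definition 2.3 (Weak solution of the limit equation).** A weak solution of (1.2) with datum $\rho_0$ is a continuous adapted $\mathcal P$-valued process on $[0,T]$, with density in $L^\gamma(\Omega\times(0,T)\times\mathbb T^d)$, such that for all smooth $\varphi$

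$$
\int\rho(t)\varphi=\int\rho_0\varphi+J_{\nabla\varphi}[\rho](t). \tag{2.8}
$$

**Theorem 2.4 (The limit equation).** *If $\mathcal U(\rho_0)<\infty$, then (1.2) has a unique weak solution with datum $\rho_0$. Any two weak solutions satisfy*

$$
\mathbb E\,W^2(\rho^1(t),\rho^2(t))\le e^{Ct}\,\mathbb E\,W^2(\rho^1(0),\rho^2(0)). \tag{2.9}
$$

Our main result is the following.

**Theorem 2.5 (Smoluchowski–Kramers approximation).** *Let $\mathcal U(\rho_0)<\infty$ and let $\mu\to0$ along a sequence. Let $(\rho^\mu,m^\mu)$ be any $\varepsilon_\mu$-solutions of (1.1), with $\varepsilon_\mu\ge0$, such that*

$$
\varepsilon_\mu\to0,\qquad W(\rho^\mu(0),\rho_0)\to0,\qquad\mu\,\mathcal E^\mu(0)\to0. \tag{2.10}
$$

*Let $\rho$ be the weak solution of (1.2) with datum $\rho_0$. Then*

$$
\mathbb E\sup_{t\le T}W(\rho^\mu(t),\rho(t))+\mathbb E\int_0^T\!\!\int|\rho^\mu-\rho|^\gamma\longrightarrow0. \tag{2.11}
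$$

*The Reynolds stress converges, and a stochastic Darcy law holds: for all smooth matrix fields $\Phi$ and vector fields $v$,*

$$
\mathbb E\sup_{t\le T}\Big|\int_0^t\!\!\int\Big(\mu\rho^\mu u^\mu\otimes u^\mu-\tfrac12\rho g(\rho)^2Q\Big):\Phi\Big|\longrightarrow0, \tag{2.12}
$$

$$
\mathbb E\sup_{t\le T}\Big|\int_0^t\!\!\int m^\mu\cdot v-J_v[\rho](t)\Big|\longrightarrow0. \tag{2.13}
$$

**Remark 2.6.** The data may be ill prepared, with initial velocities of size $o(1/\mu)$. The theorem covers every family of exact weak solutions satisfying (2.6) and (2.10), but the solutions we construct have $\varepsilon>0$. We do not obtain a rate of convergence, and we do not claim that (2.2) is optimal for $d\ge2$.

## 3 The Wasserstein estimates

### 3.1 Preliminaries

Let $\mathcal O$ be the set of strictly positive probability densities in $H^n\subset C^5$, and let $\Psi=\frac12W^2$. We use the following classical facts (see [3, 5] and [22, Section 7.2]).

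For $(\rho,\sigma)\in\mathcal O^2$ there is a unique mean-zero $\phi\in C^{2,1/2}(\mathbb T^d)$ with $I-\nabla^2\phi>0$ such that the diffeomorphism $S=\mathrm{id}-\nabla\phi$ pushes $\rho$ to $\sigma$. This map is optimal, and $|\nabla\phi(x)|=\operatorname{dist}(x,S(x))\le\sqrt d/2$. Its inverse is $\mathrm{id}-\nabla\tilde\phi$, where $\tilde\phi$ is the potential associated with $(\sigma,\rho)$. The first variations of $\Psi$ in $\rho$ and $\sigma$ are $\phi$ and $\tilde\phi$.

**Lemma 3.1 (Second variation).** *The potentials are $C^2$ functions of $(\rho,\sigma)\in\mathcal O^2$ with values in $C^{2,1/2}$, and $\Psi$ is $C^3$. For smooth $\rho,\sigma$ and smooth vector fields $v,w$,*

$$
D^2\Psi\big[(\operatorname{div}(\rho v),\operatorname{div}(\sigma w))\big]^2+\int\rho\,v\otimes v:\nabla^2\phi+\int\sigma\,w\otimes w:\nabla^2\tilde\phi\le\int\rho\,|v-w\circ S|^2. \tag{3.1}
$$

*Proof of Lemma 3.1.* The map
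$$(\rho,\sigma,\phi)\mapsto\sigma(\mathrm{id}-\nabla\phi)\det(I-\nabla^2\phi)-\rho$$
is $C^2$, with values in the mean-zero functions of $C^{0,1/2}$. At a zero, its derivative in $\phi$ is $-\operatorname{div}(\rho(\nabla S)^{-1}\nabla\,\cdot)$. By Schauder theory this is an isomorphism between the mean-zero subspaces of $C^{2,1/2}$ and $C^{0,1/2}$. The implicit function theorem gives the regularity of the potentials, and hence that of $\Psi$.

Let $\rho_s=(\mathrm{id}+sv)_\#\rho$ and $\sigma_s=(\mathrm{id}+sw)_\#\sigma$. Transporting the optimal coupling gives
$$
\Psi(\rho_s,\sigma_s)\le\frac12\int\rho\,|\nabla\phi+s(v-w\circ S)|^2,
$$
with equality at $s=0$. Comparing the second derivatives at $s=0$ gives (3.1). ∎

For $\lambda,r>0$, define
$$
A(\lambda,r)=d\lambda^{\gamma-1}\big((\lambda/r)^{1/d}-1\big),\qquad K(\lambda,r)=A(\lambda,r)-U(\lambda)+U(r),
$$
and $P(\lambda|r)=P(\lambda)-P(r)-P'(r)(\lambda-r)$.

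**Lemma 3.2 (Pressure and noise).** *We have $K\ge0$ and*

$$
\tfrac12\|q\|_\infty|g(\lambda)-g(r)|^2\le\theta\big(A(\lambda,r)+A(r,\lambda)\big), \tag{3.2}
$$

$$
\tfrac12\|q\|_\infty\,\lambda|g(\lambda)-g(r)|^2\le\theta\big(P(\lambda|r)+\lambda K(\lambda,r)\big). \tag{3.3}
$$

*For $(\rho,\sigma)\in\mathcal O^2$,*

$$
\int\rho^\gamma\Delta\phi\le-\int\rho A(\rho,\sigma\circ S)=\mathcal U(\sigma)-\mathcal U(\rho)-\int\rho K(\rho,\sigma\circ S). \tag{3.4}
$$

*Proof of Lemma 3.2.* The function $s\mapsto U(\lambda s^{-d})$ is convex, with derivative $-d\lambda^{\gamma-1}$ at $s=1$. Evaluating its tangent inequality at $s=(\lambda/r)^{1/d}$ gives $K\ge0$.

Let $\kappa=\gamma-1+1/d$. By the Cauchy–Schwarz inequality,
$$
A(\lambda,r)+A(r,\lambda)=d\big(r^{-1/d}-\lambda^{-1/d}\big)(\lambda^\kappa-r^\kappa)\ge\kappa\Big(\int_r^\lambda s^{(\gamma-3)/2}ds\Big)^2.
$$
Together with (2.2), this proves (3.2).

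Next, $P(\lambda|r)+\lambda K(\lambda,r)=\lambda A(\lambda,r)-r^{\gamma-1}(\lambda-r)$. With $s=\lambda/r$, concavity of $s^{1-1/d}$ gives
$$\lambda A(r,\lambda)=d\,r^\gamma(s^{1-1/d}-s)\le-r^{\gamma-1}(\lambda-r).$$
So (3.3) follows from (3.2).

Finally, the arithmetic–geometric mean inequality gives $\Delta\phi=d-\operatorname{tr}\nabla S\le d-d(\det\nabla S)^{1/d}$. Since $\det\nabla S=\rho/(\sigma\circ S)$ and $\int\rho\,U(\sigma\circ S)=\mathcal U(\sigma)$, we obtain (3.4). ∎

Let $\eta_\delta$ be the heat kernel of $\mathbb T^d$ at time $\delta^2$, and write $f_\delta=\eta_\delta*f$. For $\rho\in\mathcal P$, the density $\rho_\delta$ is smooth and positive, and $W(\rho,\rho_\delta)\le C\delta$.

**Lemma 3.3 (Regularization).** *If $(\rho,m)$ is an $\varepsilon$-solution, then for small $\delta$ the pair $(\rho_\delta,m_\delta)$ is an $(\varepsilon+\mu)$-solution, and it satisfies (2.6) for every $t$. As $\delta\to0$, we have $\rho_\delta\to\rho$ in $L^\gamma$, and $m_\delta\to m$ and $m_\delta\otimes m_\delta/\rho_\delta\to m\otimes m/\rho$ in $L^1$, on $\Omega\times(0,T_1)\times\mathbb T^d$.*

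*Proof of Lemma 3.3.* Convolve (2.4), and set
$$
\Xi_k^\delta=\frac{(\rho\Xi_k)_\delta}{\rho_\delta},\qquad
\mathfrak R^\delta=\mathfrak R_\delta+\mu\Big[\Big(\frac{m\otimes m}\rho\Big)_\delta-\frac{m_\delta\otimes m_\delta}{\rho_\delta}\Big]+\big[(\rho^\gamma)_\delta-(\rho_\delta)^\gamma\big]I.
$$
Both brackets are non-negative by Jensen's inequality, and Fatou's lemma shows that their integrals tend to zero. This gives the stated convergences.

By dominated convergence, the noise term in (2.5) and the right side of (2.6) converge to their original values, the latter uniformly in $t$. The left side of (2.6) decreases under convolution. The regularized energy is continuous in time, so Fatou's lemma extends (2.6) to every $t$. ∎

### 3.2 Two Itô inequalities

**Proposition 3.4 (Stability).** *Weak solutions of (1.2) satisfy (2.9).*

*Proof of Proposition 3.4.* Put $\rho=\rho^1_\delta$, $\sigma=\rho^2_\delta$ and $\Xi^i_k=(\rho^ig(\rho^i)\xi_k)_\delta/\rho^i_\delta$. As in Lemma 3.3,
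$$
d\rho=\nabla^2:\Big(\rho^\gamma I+\tfrac12\rho\sum_k\Xi^1_k\otimes\Xi^1_k+\mathfrak R^1\Big)dt-\sum_k\operatorname{div}(\rho\,\Xi_k^1)\,d\beta_k,
$$
and similarly for $\sigma$. Here $\mathfrak R^i\ge0$, and the quantity
$$
e_\delta=\sum_{i=1,2}\int\Big(\operatorname{tr}\mathfrak R^i+\rho^i_\delta\sum_k|\Xi^i_k-g(\rho^i_\delta)\xi_k|^2\Big)
$$
tends to zero in $L^1(\Omega\times(0,T))$.

The pair $(\rho,\sigma)$ is a continuous semimartingale in $\mathcal O^2$, so Itô's formula applies to $\Psi$ after localization. Use (3.1) for each $k$, (3.4) for both pressures, and $\nabla^2\phi,\nabla^2\tilde\phi\le I$ for the terms $\mathfrak R^i$. This gives
$$
d\Psi\le\Big[\int\rho\Big(\tfrac12\sum_k|\Xi^1_k-\Xi^2_k\circ S|^2-A(\rho,\sigma\circ S)-A(\sigma\circ S,\rho)\Big)+e_\delta\Big]dt+dM.
$$
The process $M$ is a martingale because $\nabla\phi$ and $\nabla\tilde\phi$ are bounded.

Choose $c>1$ with $c\theta\le1$. By (2.1) and $S_\#\rho=\sigma$,
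$$
\int\rho\sum_k|\Xi^1_k-\Xi^2_k\circ S|^2\le c\,\|q\|_\infty\int\rho\,|g(\rho)-g(\sigma\circ S)|^2+C(\Psi+e_\delta).
$$
By (3.2), the pressure terms absorb the first term on the right. Take expectations, apply Grönwall's lemma and let $\delta\to0$. ∎

**Proposition 3.5 (Second-order inequality).** *Let $(\rho,m)$ be a solution regularized as in Lemma 3.3. On $[t_0,t_1]$, let $(\sigma,V)$ be adapted and continuous in time with values in smooth functions, with $\sigma\in\mathcal O$ and*

$$
\partial_t\sigma+\operatorname{div}(\sigma V)=0,\qquad\mu\,d(\sigma V)+\big[\mu\operatorname{div}(\sigma V\otimes V)+\sigma V\big]dt=\sum_kn_k\,d\beta_k. \tag{3.5}
$$

*Assume that the sum is finite, and that $\|n_k\|_{L^1}$, $\|V\|_\infty$ and $\mathcal U(\sigma)$ have deterministic bounds. Then*

$$
\begin{aligned}
\mathbb E\int_{t_0}^{t_1}\Big[\mathcal U(\rho)-\mathcal U(\sigma)+\int\rho K(\rho,\sigma\circ S)\Big]
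&\le\mathbb E\int_{t_0}^{t_1}\!\!\int\big(\mu\rho|u-V\circ S|^2+\operatorname{tr}\mathfrak R\big)+\mathbb E\,\Psi(\rho(t_0),\sigma(t_0))\\
&\quad+\sqrt d\,\mu\sum_{i=0,1}\mathbb E\big(\|m(t_i)\|_{L^1}+\|V(t_i)\|_\infty\big).
\end{aligned}\tag{3.6}
$$

*Proof of Proposition 3.5.* The densities are $C^1$ in time. By Lemma 3.1, so are the potentials and $\psi(t)=\Psi(\rho(t),\sigma(t))$, with
$$
\psi'=\int m\cdot\nabla\phi+\int\sigma V\cdot\nabla\tilde\phi.
$$
The product rule, (2.4) and (3.5) give
$$
\mu\,d\psi'+\psi'dt=\Big[\int\Pi:\nabla^2\phi+\mu\int\sigma V\otimes V:\nabla^2\tilde\phi+\mu D^2\Psi[(\partial_t\rho,\partial_t\sigma)]^2\Big]dt+dM,
$$
where the martingale $M$ has bounded integrands. By (3.1) and $\nabla^2\phi\le I$, the bracket is at most
$$
\int\big(\mu\rho|u-V\circ S|^2+\rho^\gamma\Delta\phi+\operatorname{tr}\mathfrak R\big).
$$
Apply (3.4), integrate in time, take expectations and drop $\psi(t_1)\ge0$. ∎

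## 4 Uniform estimates

From now on we assume the hypotheses of Theorem 2.5. By Lemma 3.3, applied with a sufficiently small $\delta=\delta(\mu)$, it is enough to prove the theorem for regularized solutions. We make this reduction, and omit the superscript $\mu$ when no confusion can arise.

### 4.1 Parabolic estimates

**Proposition 4.1 (Parabolic estimate).** *Uniformly in $\mu$ and $s\in(0,1)$,*

$$
\mathbb E\int_0^{T_1}\Big(\mathcal U(\rho)+\int\operatorname{tr}\Pi\Big)\le C,\qquad\mathbb E\int_0^{T_1}\mu\|m\|_{L^1}\le C\sqrt\mu, \tag{4.1}
$$

$$
\mathbb E\int_s^{T_1}\|\rho(t)-\rho(t-s)\|_{H^{-n}}\,dt\le C(\sqrt s+\sqrt\mu). \tag{4.2}
$$

*Proof of Proposition 4.1.* Since $g$ is bounded, (2.6) bounds both $\mu\,\mathbb E\int_0^{T_1}\!\int\rho|u|^2$ and $\sup_t\mu\,\mathbb E\,\mathcal E(t)$. We also have
$$\mu\|m\|_{L^1}\le\mu\Big(\int\rho|u|^2\Big)^{1/2}\le\sqrt{2\mu\mathcal E}.$$
This gives the second bound in (4.1). The first follows from (3.6) on $[0,T_1]$ with $\sigma=1$ and $V=0$.

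By (2.4),
$$
d(\rho-\mu\operatorname{div}m)=\nabla^2:\Pi\,dt-\sum_k\operatorname{div}(\rho\,\Xi_k)\,d\beta_k.
$$
The drift is bounded in $L^1(\Omega\times(0,T_1);H^{-n})$, and the noise coefficients are bounded in $\ell^2(H^{-n})$. Together with (4.1), this gives (4.2). ∎

### 4.2 The kinetic defect

We compare $u$ with a smooth Ornstein–Uhlenbeck field whose coefficients are frozen on short time intervals.

Fix $\ell\in(0,1)$. For $r\in\mathcal P$, let
$$
a_k[r]=\eta_\ell*\big(g(r_\ell)\xi_k\big)\quad\text{if }k\le1/\ell,\qquad a_k[r]=0\quad\text{otherwise}.
$$
These smooth fields satisfy $|a_k[r]|\le\|g\|_\infty\|\xi_k\|_\infty$ and $\|a_k[r]\|_{C^2}\le C_\ell$. The map $r\mapsto a_k[r]$ is uniformly continuous from $\mathcal P$ to $C(\mathbb T^d)$.

Let $h=T/N<1$ with $N$ an integer, and let $\alpha\in(0,h)$. Consider the grid
$$0<\alpha<\alpha+h<\dots<\alpha+T,$$
and denote by $\underline t$ the last grid point before $t$. On a cell $[t_0,t_1)$, put $a_k=a_k[\rho(t_0)]$. Let $\tau$ be the first time after $t_0$ at which the vector $(\beta_k(t)-\beta_k(t_0))_{k\le1/\ell}$ has length $h^{1/3}$. For $k\le1/\ell$, define

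$$
\mu\,d\zeta_k+\zeta_k\,dt=\mathbf 1_{t\le\tau}\,d\beta_k,\qquad\zeta_k(t_0)=0,\qquad Z=\sum_ka_k\zeta_k. \tag{4.3}
$$

Values at $t_1$ are understood as left limits. On each cell,

$$
\Big|\int_{t_0}^t\zeta\Big|\le h^{1/3},\qquad\mu|\zeta|\le2h^{1/3},\qquad\mathbb E(\mu|\zeta|^2)^2\le C_\ell,\qquad\mathbb P(\tau<t_1)\le C_\ell h^{1/3}. \tag{4.4}
$$

Indeed, $I=\int_{t_0}^t\zeta$ solves $\mu I'+I=\beta(t\wedge\tau)-\beta(t_0)$, which gives the first two bounds. The last two follow from the Burkholder–Davis–Gundy and Doob inequalities.

We average over the position of the grid, and write
$$
\langle F\rangle=\frac1h\int_0^h\mathbb E\int_0^{T+\alpha}F\,dt\,d\alpha.
$$
The symbol $o(1)$ denotes a quantity such that $\limsup_{h\to0}\limsup_{\mu\to0}|o(1)|=0$, for fixed $\ell$. We shall use three facts:

$$
\frac1h\int_0^h\sum_{t_i\text{ in the grid}}\mu\,\mathbb E\big(\|m(t_i)\|_{L^1}+|\zeta(t_i-)|\big)\,d\alpha=o(1), \tag{4.5}
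$$

$$
\big\langle W(\rho(t),\rho(\underline t))\big\rangle=o(1), \tag{4.6}
$$

$$
\big\langle F(\rho(\underline t))\big\rangle=\frac h2F(\rho(0))+\mathbb E\int_0^TF(\rho(t))\,dt. \tag{4.7}
$$

In (4.5) we set $\zeta(0-)=0$. By (4.1) and (4.4), its left side is at most $\sqrt{2\mu\mathcal E(0)}+C_\ell\sqrt\mu/h$. Estimate (4.6) follows from (4.2), because $t-\underline t$ is uniformly distributed on $(0,h)$ as $\alpha$ varies, for $h\le t\le T$. Identity (4.7) is Fubini's theorem.

**Lemma 4.2 (Averaging).** *For every smooth matrix field $\Phi$,*
$$
\frac1h\int_0^h\mathbb E\sup_{t\le T+\alpha}\Big|\int_0^t\!\!\int\rho\Big(\mu Z\otimes Z-\tfrac12\sum_ka_k\otimes a_k\Big):\Phi\Big|\,d\alpha=o(1).
$$

*Proof of Lemma 4.2.* We may assume that $\Phi$ is symmetric. On each cell, Itô's formula gives
$$
\begin{aligned}
d\Big(\frac{\mu^2}2\int\rho\,Z\otimes Z:\Phi\Big)
={}&\int\rho\Big(\tfrac12\mathbf 1_{t\le\tau}\sum_ka_k\otimes a_k-\mu Z\otimes Z\Big):\Phi\,dt\\
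&+\frac{\mu^2}2\int m\cdot\nabla(Z\otimes Z:\Phi)\,dt+\mu\mathbf 1_{t\le\tau}\sum_k\int\rho\,Z\otimes a_k:\Phi\,d\beta_k.
\end{aligned}
$$
We estimate the terms with (4.4).

The quantity differentiated on the left vanishes at $t_0$ and is at most $C_\ell\mu^2|\zeta|^2$. The completed cells therefore contribute $C_\ell\mu/h$ in the mean, and the current cell contributes $C_\ell h^{2/3}$.

The second drift is at most $C_\ell h^{1/3}(\mu\int\rho|u|^2+\mu|\zeta|^2)$, so it contributes $C_\ell h^{1/3}$. The martingale has expected quadratic variation at most $C_\ell\mu$. Removing the indicator from the first drift costs $C_\ell h^{1/3}$. ∎

**Proposition 4.3 (Kinetic defect).** *Let*
$$
G^\mu_\ell=\frac12\,\mathbb E\int_0^T\!\!\int\rho\sum_k\big|g(\rho)\xi_k-a_k[\rho(t)]\big|^2.
$$
*Then*
$$
\Big\langle\mu\int\rho|u-Z|^2\Big\rangle\le G_\ell^\mu+o(1).
$$

*Proof of Proposition 4.3.* We expand the square. The energy inequality (2.6) and the hypotheses (2.10) give the one-sided bound
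$$
\Big\langle\mu\int\rho|u|^2\Big\rangle\le\frac12\Big\langle\int\rho g(\rho)^2q\Big\rangle+o(1).
$$
Lemma 4.2 with $\Phi=I$ gives
$$
\Big\langle\mu\int\rho|Z|^2\Big\rangle=\frac12\Big\langle\int\rho\sum_k|a_k|^2\Big\rangle+o(1).
$$
For the cross term, Itô's formula gives on each cell
$$
d\Big(\mu^2\int m\cdot Z\Big)=\Big[-2\mu\int m\cdot Z+\mu\int\Pi:\nabla Z+\mathbf 1_{t\le\tau}\sum_k\int\rho\,\Xi_k\cdot a_k\Big]dt+dM,
$$
where $M$ is a square-integrable martingale. The boundary terms are $o(1)$ by (4.4) and (4.5). Since $\Pi\ge0$,
$$\Big|\mu\int\Pi:\nabla Z\Big|\le C_\ell h^{1/3}\int\operatorname{tr}\Pi,$$
and the average of this term is $o(1)$ by (4.1). Using (2.5) and the last bound in (4.4), we find
$$
2\Big\langle\mu\int m\cdot Z\Big\rangle=\Big\langle\int\rho\sum_kg(\rho)\,\xi_k\cdot a_k\Big\rangle+o(1).
$$

The three relations add up to $\frac12\langle\int\rho\sum_k|g(\rho)\xi_k-a_k|^2\rangle+o(1)$. By (4.6), we may replace $a_k[\rho(\underline t)]$ with $a_k[\rho(t)]$. The spatial integral is bounded, so the interval $(T,T+\alpha)$ contributes $O(h)$. ∎

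### 4.3 The pressure defect

**Proposition 4.4 (Pressure defect).** *Let $b\ge0$ be bounded and Lipschitz on $[0,\infty)^2$, with $b\le K$ on $(0,\infty)^2$. Then*
$$
\mathbb E\int_0^T\Big[\mathcal U(\rho)-\mathcal U(\rho_h)+\int\rho\,b(\rho,\rho_\ell)\Big]
\le\Big\langle\mu\int\rho|u-Z|^2\Big\rangle+C_b\,\mathbb E\int_0^T\!\!\int\rho_h\big(1\wedge|\rho_h-\rho_\ell|\big)+o(1),
$$
*where $C_b$ depends only on $b$.*

*Proof of Proposition 4.4.* **Step 1. The comparison density.** On a cell $[t_0,t_1)$, let
$$
Y_t=\mathrm{id}+\int_{t_0}^tZ\,ds,\qquad\sigma_0=\rho_h(t_0),\qquad\sigma=(Y_t)_\#\sigma_0,\qquad V=Z\circ Y_t^{-1}.
$$
By (4.4), $\|Y_t-\mathrm{id}\|_{C^1}\le C_\ell h^{1/3}$. For small $h$, the map $Y_t$ is therefore a smooth diffeomorphism, with Jacobian $j=1+O(C_\ell h^{1/3})$.

For smooth $v$ we have $\int\sigma V\cdot v=\int\sigma_0\,Z\cdot v(Y_t)$. Differentiating this identity gives (3.5), with $n_k=\mathbf 1_{t\le\tau}\,\sigma\,a_k\circ Y_t^{-1}$.

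Apply (3.6) on each cell, sum over the cells and average in $\alpha$. Each cell has $\Psi(\rho(t_0),\sigma_0)\le Ch^2$, and there are $N+1$ cells. By (2.5) and (4.5),

$$
\Big\langle\mathcal U(\rho)-\mathcal U(\sigma)+\int\rho K(\rho,\sigma\circ S)\Big\rangle\le\Big\langle\mu\int\rho|u-V\circ S|^2\Big\rangle+o(1). \tag{4.8}
$$

**Step 2. The kinetic term.** Put $y=Y_t^{-1}\circ S$. Then $y_\#\rho=\sigma_0$ and $V\circ S=Z\circ y$. Let $\Lambda=\int\rho\operatorname{dist}(x,y(x))^2$. This quantity is bounded, and
$$
\Lambda\le2W^2(\rho(t),\sigma(t))+C_\ell h^{2/3}\le CW^2(\rho(t),\rho(t_0))+C_\ell h^{2/3}.
$$
Hence $\langle\Lambda^2\rangle=o(1)$ by (4.6). From (4.4) and the Cauchy–Schwarz inequality,
$$
\Big\langle\mu\int\rho|Z-Z\circ y|^2\Big\rangle\le C_\ell\big\langle\mu|\zeta|^2\Lambda\big\rangle=o(1).
$$
Since $\langle\mu\int\rho|u-Z|^2\rangle$ is bounded, the right side of (4.8) equals $\langle\mu\int\rho|u-Z|^2\rangle+o(1)$.

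**Step 3. The internal energy.** We have $\mathcal U(\sigma)=\int\sigma_0U(\sigma_0/j)$, so
$$|\mathcal U(\sigma)-\mathcal U(\sigma_0)|\le C_\ell h^{1/3}(1+\mathcal U(\sigma_0)).$$
As $\mu\to0$, $\mathcal U(\rho^\mu_h(0))\to\mathcal U(\eta_h*\rho_0)\le\mathcal U(\rho_0)$. Thus (4.7), Jensen's inequality and (4.1) give
$$
\langle\mathcal U(\sigma)\rangle=\mathbb E\int_0^T\mathcal U(\rho_h)+o(1).
$$
Moreover $\langle\mathcal U(\rho)\rangle\ge\mathbb E\int_0^T\mathcal U(\rho)$, because $\mathcal U\ge0$.

**Step 4. The term $K$.** Let $r=\rho_\ell(t_0)$, so that $\|r\|_{C^1}\le C_\ell$. Since $\sigma\circ S=(\sigma_0/j)\circ y$ and $j\ge1/2$,
$$
1\wedge|\sigma\circ S-r|\le2\big(1\wedge|\sigma_0-r|\big)\circ y+C_\ell\big(h^{1/3}+\operatorname{dist}(x,y(x))\big).
$$
It follows that
$$
\int\rho K(\rho,\sigma\circ S)\ge\int\rho\,b(\rho,r)-C_b\int\sigma_0\big(1\wedge|\sigma_0-r|\big)-C_bC_\ell\big(h^{1/3}+\sqrt\Lambda\big).
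$$
In the first term on the right, replace $r$ with $\rho_\ell(t)$ by means of (4.6). In the second, use (4.7). Inserting Steps 2–4 into (4.8) completes the proof. ∎

## 5 The small-mass limit

### 5.1 Compactness results

**Proposition 5.1 (Vanishing of the defects).** *Every subsequence of $(\rho^\mu)$ has a further subsequence along which $\rho^\mu$ converges in law in $\mathcal X=L^\gamma((0,T)\times\mathbb T^d)$, the variables $\|\rho^\mu\|_{\mathcal X}^\gamma$ are uniformly integrable, and*

$$
\lim_{\ell\to0}\limsup_{\mu\to0}G_\ell^\mu=0. \tag{5.1}
$$

*Proof of Proposition 5.1.* **Step 1. Weak compactness.** For $s\in(0,1)$, the time average $t\mapsto s^{-1}\int_t^{t+s}\rho^\mu$ takes values in $\mathcal P$ and is $C/s$-Lipschitz in $H^{-n}$. It therefore lies in a deterministic compact subset of $L^1(0,T;H^{-n})$. By (4.2), its mean distance to $\rho^\mu$ in this space is at most $C(\sqrt s+\sqrt\mu)$. So the laws of the $\rho^\mu$ are relatively compact in $L^1(0,T;H^{-n})$.

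Combine Propositions 4.3 and 4.4 to get

$$
\mathbb E\int_0^T\Big[\mathcal U(\rho)-\mathcal U(\rho_h)+\int\rho\,b(\rho,\rho_\ell)\Big]\le G^\mu_\ell+C_b\,\mathbb E\int_0^T\!\!\int\rho_h\big(1\wedge|\rho_h-\rho_\ell|\big)+o(1). \tag{5.2}
$$

This inequality depends only on the law of $\rho^\mu$. By Skorokhod's theorem we may thus assume, along a subsequence, that $\rho^\mu\to\bar\rho$ almost surely in $L^1(0,T;H^{-n})$.

By (4.1), the $\rho^\mu$ are uniformly integrable on $\Omega\times(0,T)\times\mathbb T^d$. After a further extraction they generate a Young measure $\nu$ on $[0,\infty)$, with barycentre $\bar\rho$. Write $\nu[F]=\int F(\lambda)\,d\nu(\lambda)$. We may also assume that the limit
$$
D=\lim_{\mu\to0}\mathbb E\int_0^T\mathcal U(\rho^\mu)-\mathbb E\int_0^T\mathcal U(\bar\rho)
$$
exists. On $\{\bar\rho=0\}$ we have $\nu=\delta_0$, and we give the integrands below the value zero there. By lower semicontinuity,

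$$
D\ge\mathbb E\int_0^T\!\!\int\nu\big[P(\lambda|\bar\rho)\big]\ge0. \tag{5.3}
$$

**Step 2. Closing the loop.** Let $\mu\to0$ in (5.2). The functions $\rho^\mu_h$, $\rho^\mu_\ell$ and $a_k[\rho^\mu]$ are bounded and converge uniformly in $x$, in measure with respect to $(\omega,t)$. The remaining dependence on $\rho^\mu$ in the terms containing $b$ and $g$ has at most linear growth, so these terms converge to their Young measure expressions.

Next use $\mathcal U(\bar\rho_h)\le\mathcal U(\bar\rho)$, and let $h\to0$ and then $\ell\to0$. The term with $C_b$ disappears, because $\bar\rho_\ell\to\bar\rho$ in $L^1$. Since $a_k[\bar\rho]\to g(\bar\rho)\xi_k$ in measure,
$$
\lim_{\ell\to0}\lim_{\mu\to0}G^\mu_\ell=G:=\frac12\,\mathbb E\int_0^T\!\!\int q\;\nu\big[\lambda|g(\lambda)-g(\bar\rho)|^2\big]<\infty.
$$
Finally, let $b$ increase to $K$. We obtain
$$
X:=D+\mathbb E\int_0^T\!\!\int\nu\big[\lambda K(\lambda,\bar\rho)\big]\le G.
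$$
On the other hand, (3.3) and (5.3) give $G\le\theta X$. As $\theta<1$, we conclude that $G=X=D=0$. In particular (5.1) holds.

**Step 3. Strong convergence.** By (5.3) and the strict convexity of $P$, we have $\nu=\delta_{\bar\rho}$. Thus $\rho^\mu\to\bar\rho$ in measure. Since $D=0$, we also have $\mathbb E\|\rho^\mu\|_{\mathcal X}^\gamma\to\mathbb E\|\bar\rho\|_{\mathcal X}^\gamma$. For $\gamma=1$ this is just conservation of mass. Therefore $\rho^\mu\to\bar\rho$ in $L^\gamma(\Omega;\mathcal X)$, which gives the remaining assertions. ∎

### 5.2 Identification of the non-linear terms

We return to the original probability space.

**Proposition 5.2 (Reynolds stress).** *For every smooth matrix field $\Phi$,*
$$
\mathbb E\sup_{t\le T}\Big|\int_0^t\!\!\int\Big(\mu\rho^\mu u^\mu\otimes u^\mu-\tfrac12\rho^\mu g(\rho^\mu)^2Q\Big):\Phi\Big|\longrightarrow0.
$$

*Proof of Proposition 5.2.* It suffices to argue along a subsequence satisfying (5.1). Split the matrix in parentheses as
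$$
\mu\rho\,(u\otimes u-Z\otimes Z)+\rho\Big(\mu Z\otimes Z-\tfrac12\sum_ka_k\otimes a_k\Big)+\tfrac12\rho\Big(\sum_ka_k\otimes a_k-g(\rho)^2Q\Big),
$$
and average over $\alpha$.

The first term is bounded by $\mu\rho|u-Z|(2|u|+|u-Z|)$. By Proposition 4.3 and (4.1), it contributes at most $C\sqrt{G^\mu_\ell}+o(1)$, with $C$ independent of $\ell$. The second contributes $o(1)$ by Lemma 4.2. The third contributes at most $C\sqrt{G_\ell^\mu}+o(1)$, by (4.6) and the Cauchy–Schwarz inequality. Let $\mu\to0$, then $h\to0$, then $\ell\to0$. ∎

For a smooth vector field $v$, put $j^\mu(t)=\int_0^t\!\int m^\mu\cdot v$. Test the momentum equation with $v$. By Proposition 5.2, (2.5), (2.10) and Doob's inequality,

$$
\mu\frac{dj^\mu}{dt}+j^\mu=J_v[\rho^\mu]+r^\mu,\qquad\mathbb E\sup_{t\le T}|r^\mu(t)|\longrightarrow0. \tag{5.4}
$$

Taking $v=\nabla\varphi$, and using the continuity equation and (4.1), we get

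$$
\mathbb E\int_0^T\Big|\int\rho^\mu(t)\varphi-\int\rho_0\varphi-J_{\nabla\varphi}[\rho^\mu](t)\Big|\,dt\longrightarrow0. \tag{5.5}
$$

### 5.3 End of the proof

We use two standard results.

- A sequence of random variables in a Polish space converges in probability if every pair of subsequences has a joint subsequence converging in law to a measure on the diagonal [17, Lemma 1.1].
- Suppose that Wiener processes converge uniformly in probability, and that integrands predictable for the corresponding filtrations converge in probability in $L^2(0,T;\ell^2)$. Then the stochastic integrals converge in probability in $L^2(0,T)$ [10, Lemma 2.1].

*Proof of Theorems 2.4 and 2.5.* Take two subsequences $\mu'$ and $\mu''$. By Proposition 5.1 and Skorokhod's theorem, after extraction there are copies of $(\rho^{\mu'},\rho^{\mu''},\beta)$ converging almost surely in $\mathcal X^2\times C([0,T])^{\mathbb N}$. Call the limit $(\rho^1,\rho^2,\tilde\beta)$.

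The increments of $\beta$ after time $t$ are independent of the restriction of the triple to $[0,t]$, and this property passes to the limit. So the $\tilde\beta_k$ are independent Brownian motions for the augmented filtration generated by the limit.

The expectation in (5.5) depends only on the joint law of $(\rho^\mu,\beta)$. The drift in $J_{\nabla\varphi}$ is continuous on $\mathcal X$. The integrands of its stochastic integral are bounded in $\ell^2$ and converge in $L^2(0,T;\ell^2)$. Hence $\rho^1$ and $\rho^2$ satisfy (2.8) for almost every $t$. The right side of (2.8) defines continuous $\mathcal P$-valued versions starting from $\rho_0$, and these are weak solutions of (1.2). By Proposition 3.4, $\rho^1=\rho^2$.

Consequently $\rho^\mu$ converges in probability in $\mathcal X$, on the original space, to some $\rho$. By the uniform integrability in Proposition 5.1, the convergence holds in $L^\gamma(\Omega;\mathcal X)$. It follows that
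$$
\mathbb E\sup_{t\le T}\big|J_v[\rho^\mu]-J_v[\rho]\big|\longrightarrow0.
$$
Then (5.5) shows that $\rho$ has a version which is a weak solution, and Proposition 5.2 gives (2.12).

Solving (5.4), we have
$$
j^\mu(t)=\int_0^t\mu^{-1}e^{-(t-s)/\mu}\big(J_v[\rho^\mu]+r^\mu\big)(s)\,ds.
$$
The process $J_v[\rho]$ is continuous, vanishes at $t=0$ and has an integrable supremum. This yields (2.13). With $v=\nabla\varphi$, we obtain $\mathbb E\sup_t|\int(\rho^\mu-\rho)\varphi|\to0$ for all smooth $\varphi$. Since $\mathcal P$ is compact, (2.11) follows.

This argument did not assume that (1.2) has a solution. Applying it to the $\mu$-solutions with data $(\rho_0,0)$ given by Theorem 2.2 proves the existence part of Theorem 2.4. The rest of that theorem is Proposition 3.4. ∎

## Appendix A. Construction of solutions

We take a weak limit of Galerkin approximations, and restart whenever the energy defect exceeds a threshold. Discarding the defect at a restart is an idea from the theory of dissipative solutions of the Euler system; see [2, 12]. For the Galerkin scheme, compare [15, Chapter 7]. In this appendix $\mu$ is fixed, and constants may depend on it.

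*Proof of Theorem 2.2.* **Step 1. Galerkin approximation.** Let $(\rho_s,m_s)$ be $\mathcal F_s$-measurable data at a deterministic time $s$, with energy $\mathcal E_s\in L^2(\Omega)$. Let $X_N$ be the space of vector-valued trigonometric polynomials of degree at most $N$.

We seek $u^N\in X_N$ such that $\rho^N$ solves the continuity equation with datum $\eta_{1/N}*\rho_s$, and the momentum equation in (1.1) holds against test functions in $X_N$. The initial moments are those of $\eta_{1/N}*m_s$. By Jensen's inequality and orthogonal projection in $L^2(\rho^N)$, we have $\mathcal E^N(s)\le\mathcal E_s$.

Take as unknowns the flow $Y$ of $u^N$, in $C^1$, and the finitely many moments of $\rho^Nu^N$. Since $\rho^N\circ Y=\rho^N(s)/\det\nabla Y$, all coefficients are locally Lipschitz in these unknowns. The noise acts only on the finite-dimensional component, so Picard iteration gives a local solution.

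Itô's formula gives
$$
d\mathcal E^N+\int\rho^N|u^N|^2dt=\frac1{2\mu}\sum_k\big\|\pi_N(g(\rho^N)\xi_k)\big\|_{L^2(\rho^N)}^2dt+\sum_k\int\rho^Ng(\rho^N)\,\xi_k\cdot u^Nd\beta_k,
$$
where $\pi_N$ is the orthogonal projection onto $X_N$ in $L^2(\rho^N)$. Hence $\mathbb E\sup_t(\mathcal E^N)^2\le C(1+\mathbb E\,\mathcal E_s^2)$.

Sublevel sets of $\mathcal U$ are weakly compact in $L^1$, and a nonzero element of $X_N$ vanishes only on a null set. So $\int\rho|v|^2\ge c\|v\|_{C^1}^2$ for $v\in X_N$, uniformly on each sublevel set. The energy therefore controls $\|u^N\|_{C^1}$, and the solution is global.

**Step 2. The weak limit.** Along a subsequence, $\rho^N\rightharpoonup\rho$ and $\rho^Nu^N\rightharpoonup m$ weakly in $L^1(\Omega\times(s,T_1)\times\mathbb T^d)$, and $\rho^N$ generates a Young measure $\nu$. Also,
$$\mu\rho^Nu^N\otimes u^N+(\rho^N)^\gamma I\rightharpoonup\Pi\quad\text{in }L^2(\Omega\times(s,T_1);H^{-n}).$$
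The limits are progressively measurable.

The equations are linear in these quantities and in $\rho^Ng(\rho^N)$, and the stochastic integral is weakly continuous. Thus (2.4) holds with $\rho\,\Xi_k=\nu[\lambda g(\lambda)]\xi_k$, and it provides continuous versions of $(\rho,m)$ with the prescribed data.

By convexity, $m=\rho u$, $\mathfrak R:=\Pi-\mu\rho u\otimes u-\rho^\gamma I\ge0$, and $\mathcal E(t)\in L^2(\Omega)$ for almost every $t$. Let $\mathfrak D(t)\ge0$ be the weak-$*$ limit in $L^\infty(s,T_1)$ of $\mathbb E\,\mathcal E^N(t)-\mathbb E\,\mathcal E(t)$. Its kinetic and internal parts are each non-negative. For almost every $t$ we therefore have

$$
\mathbb E\int\big(\operatorname{tr}\mathfrak R+\nu[P(\lambda|\rho)]\big)\le C\,\mathfrak D(t), \tag{A.1}
$$

$$
\mathbb E\,\mathcal E(t)+\mathfrak D(t)+\mathbb E\int_s^t\!\!\int\rho|u|^2\le\mathbb E\,\mathcal E_s+\frac1{2\mu}\mathbb E\int_s^t\!\!\int\nu[\lambda g(\lambda)^2]\,q. \tag{A.2}
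$$

We claim that $\lambda|g(\lambda)-g(r)|^2\le CP(\lambda|r)$. Indeed, with $z=\lambda/r$ we have $P(\lambda|r)=r^\gamma P(z|1)$. By (2.2) and the boundedness of $g$, it suffices to check that
$$z(z^{(\gamma-1)/2}-1)^2\le CP(z|1)\ \text{ if }\gamma>1,\qquad z\min(1,\log^2z)\le CP(z|1)\ \text{ if }\gamma=1.$$
Both follow by examining $z\to0$, $z\to1$ and $z\to\infty$.

The claim, (A.1) and the Cauchy–Schwarz inequality give

$$
\mathbb E\int\rho\sum_k|\Xi_k-g(\rho)\xi_k|^2\le C\mathfrak D,\qquad\mathbb E\int\big|\nu[\lambda g(\lambda)^2]-\rho g(\rho)^2\big|\le C\sqrt{\mathfrak D}. \tag{A.3}
$$

**Step 3. Restarts.** Fix $\delta\in(0,1)$, and let $M=1+\mathcal E(0)+T_1\|g\|_\infty^2\|q\|_\infty/(2\mu)$. Start the construction at $s=0$.

If $\mathfrak D\le\delta$ almost everywhere on $(s,T_1)$, stop. Otherwise let $t_*$ be the essential infimum of $\{t>s:\mathfrak D(t)>\delta\}$. Choose $s'\in(t_*,t_*+\delta^2/M^2)$ in this set, such that (A.2) holds at $s'$ and $\mathcal E(s')\in L^2(\Omega)$. Keep the solution on $[s,s']$, and restart from $(\rho,m)(s')$.

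Add the inequalities (A.2) over the successive intervals. Each restart discards an energy at least $\delta$. So there are at most $M/\delta$ restarts, and $\mathfrak D\le M$ almost everywhere.

The concatenated process is continuous, solves (2.4), and satisfies (A.2) with $s=0$. Its defect obeys
$$
\int_0^{T_1}\mathfrak D\,dt\le\delta T_1+\frac M\delta\cdot\frac{\delta^2}{M^2}\cdot M=\delta(T_1+1).
$$
By (A.1)–(A.3), it is an $\varepsilon$-solution when $\delta$ is small enough. ∎

## Appendix B. The model without convection

The inertial model of [6, 7], with no external potential and with a Lipschitz regularization $f$ of the square root, is

$$
\partial_t\rho+\operatorname{div}m=0,\qquad\mu\,dm+(\nabla\rho+m)\,dt=f(\rho)\,dB. \tag{B.1}
$$

It has no Reynolds stress, and no defect arises in the limit.

**Proposition B.1.** *Assume (2.1) and $\|q\|_\infty\operatorname{Lip}(f)^2<2$. Let $\rho_0,m_0\in L^2$. As $\mu\to0$, the density of the mild solution of (B.1) converges in $L^2(\Omega\times(0,T)\times\mathbb T^d)$ to the mild solution of*
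$$d\rho=\Delta\rho\,dt-\operatorname{div}(f(\rho)\,dB).$$

*Proof of Proposition B.1.* For $0\ne\kappa\in2\pi\mathbb Z^d$, let $G^\mu$ solve $\mu G''+G'+|\kappa|^2G=0$ with $G(0)=0$ and $\mu G'(0)=1$. Let $G^0(t)=e^{-|\kappa|^2t}$. For $\mu\ge0$, the mean of $\rho$ is conserved and the mild equation is
$$
\hat\rho(t,\kappa)=\big(\mu(G^\mu)'+G^\mu\big)\hat\rho_0-i\mu G^\mu\kappa\cdot\hat m_0-i\sum_k\int_0^tG^\mu(t-s)\,\kappa\cdot\widehat{f(\rho)\xi_k}\,d\beta_k.
$$

Multiplying the differential equation by $G'$ and by $G$ gives
$$|\kappa|^2\int_0^\infty|G^\mu|^2\,dt=\tfrac12,$$
and this identity also holds for $\mu=0$. Since $G^\mu\to G^0$ pointwise on $(0,\infty)$, the convergence holds in $L^2(0,\infty)$. The coefficient of $\hat\rho_0$ is bounded by $1$ and tends to $G^0$.

By Itô's isometry and Plancherel's theorem, the mild equation defines a contraction on the progressively measurable elements of $L^2(\Omega\times(0,T)\times\mathbb T^d)$. Its constant is $(\frac12\|q\|_\infty\operatorname{Lip}(f)^2)^{1/2}$, for every $\mu\ge0$. By dominated convergence in $\kappa$, these contractions converge pointwise as $\mu\to0$. Hence so do their fixed points. ∎
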